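# Short proofs of the Liu–Morris–Prince theorems on highly connected monochromatic subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Morris and Prince proved that for $n\ge 13k-15$, every 2-colouring of the edges of $K_n$ has a monochromatic $k$-connected subgraph on at least $n-2k+2$ vertices. We prove this for $n\ge 8k-8$ with one extremal choice and a one-line edge count. We also give short proofs, with better bounds, of their other two principal theorems, on $r$ colours and on three colours. The proofs use no earlier result on highly connected subgraphs, not even Mader's theorem.

## 1. Introduction

A graph is *$k$-connected* if it has more than $k$ vertices and stays connected when fewer than $k$ vertices are deleted. For an edge-colouring of $K_n$, where $n\ge2$, let $M$ be the largest order of a monochromatic $k$-connected subgraph, with $M=0$ if there is none. Let $m_r(n,k)$ be the minimum of $M$ over all $r$-colourings. In [5] this is written $m(n,r,1,k)$.

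### Previous results

Bollobás and Gyárfás [1] conjectured that $m_2(n,k)=n-2k+2$ for $n\ge4k-3$. Liu, Morris and Prince [5, Theorems 1–3] proved the following.

1. $m_2(n,k)=n-2k+2$ for $n\ge13k-15$.
2. $m_r(n,k)\ge \frac n{r-1}-11(k^2-k)r$ for $r\ge3$, and $m_r(n,k)\le\frac{n-k+1}{r-1}+r$ if $r-1$ is a prime power.
3. $\frac{n-k+1}2\le m_3(n,k)\le\frac{n-k+1}2+1$ for $n\ge480k$, with equality on the left exactly when $n+k\equiv1\pmod 4$.

Fujita and Magnant [2] extended the first result to $n>6.5(k-1)$. Łuczak [7] published a proof of the whole conjecture, but a gap in it is reported by Lo, Wu and Xie [6]. They disproved the conjecture and showed, by a long argument, that for $k\ge16$ its conclusion holds in the sharp range $n>5k-\frac52-\sqrt{8k-\frac{31}4}$.

The case $k=1$ of the second result is due to Gyárfás [4] and Füredi [3]. For large $n$, its error term is reduced to a smaller multiple of $k^2r$ in [5, Theorem 14]. I know of no later improvement or simplification of the second or third result.

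### Results of this paper

**Theorem 1.** *If $n\ge8k-8$, then $m_2(n,k)=n-2k+2$.*

**Theorem 2.** *If $r\ge3$, then*
$$m_r(n,k)\ge\frac n{r-1}-16(k-1)\lceil\log_2(2r-2)\rceil .$$
*If also $r-1$ is a prime power and $n\ge k$, then $m_r(n,k)\le\frac{n-k+1}{r-1}+r$.*

**Theorem 3.** *If $n\ge350k$, then $\frac{n-k+1}2\le m_3(n,k)\le\frac{n-k+1}2+1$, with equality on the left exactly when $n+k\equiv1\pmod4$.*

These contain the three results above. For $k\ge2$ we have $8k-8\le13k-15$ and $16\lceil\log_2(2r-2)\rceil\le16r\le11kr$. For $k=1$, the first two statements agree with those of [5]. The condition $n\ge k$ excludes only cases in which $m_r(n,k)=0$ trivially.

### What is new

The main contribution is the proofs of the lower bounds.

**Two colours.** We combine two known ideas. One is to peel off the small sides of separations, as in [6, Section 2]. The other is to count the edges between a red-poor set and a blue-poor set, as in [5], which builds on [1]. The new point is to record only how many neighbours a vertex has *outside* its set, and to observe that the two sets must be disjoint. This removes the degeneracy orderings, overlap estimate, re-absorption of vertices and bipartite clean-up of [5]. It also removes the analysis of two overlapping decompositions in [6].

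**Many colours.** A halving argument replaces both Mader's theorem and the inductive bipartite extremal bound of [5]. It improves the error term from $O(k^2r)$ to $O(k\log r)$.

**Three colours.** We find the six large monochromatic subgraphs of the extremal colouring approximately. One double count then gives the exact bound and its equality case.

The upper bounds are the known constructions, verified in Section 6. Section 7, which is not needed for Theorems 1–3, extends Theorem 1 to $n\ge5k-5$ and so also covers the theorem of [2]. We do not recover the sharp threshold of [6].

## 2. Conventions

Throughout, $V=V(K_n)$ and
$$\ell=k-1.$$
We use three immediate consequences of the definition of $k$-connectivity.

* **(F1)** A graph with more than $k$ vertices that is not $k$-connected has a *split* $(A,C,D)$. This is a partition of its vertices with $|C|\le\ell$, $1\le|A|\le|D|$, and no edge between $A$ and $D$.
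* **(F2)** Adding a vertex with at least $k$ neighbours to a $k$-connected graph gives a $k$-connected graph.
* **(F3)** The union of two $k$-connected graphs with at least $k$ common vertices is $k$-connected.

## 3. Two colours

*Proof of the lower bound in Theorem 1.* Suppose that a red–blue colouring has $M<n-2\ell$. Call a set of vertices *red-sparse* if each of its vertices has at most $\ell$ red neighbours outside the set. Define *blue-sparse* in the same way.

Let $Z$ be a largest red-sparse set with $|Z|\le2\ell$; the empty set is a candidate. The red graph on $V\setminus Z$ has at least $n-2\ell>k$ vertices and is not $k$-connected, so it has a split $(A,C,D)$. All edges between $A$ and $D$ are blue.

If $|A|\ge k$, then the blue graph on $A\cup D$ is $k$-connected, and each vertex of $Z$ has at least $2k-\ell>k$ blue neighbours in it. By (F2) the blue graph on $V\setminus C$ is $k$-connected, contradicting $M<n-2\ell$. So $|A|\le\ell$. The set $X=Z\cup A$ is red-sparse, so the choice of $Z$ gives
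$$2\ell<|X|\le3\ell .$$
By symmetry there is a blue-sparse set $Y$ with $2\ell<|Y|\le3\ell$.

Vertices of $X$ have red degree at most $4\ell-1$, and vertices of $Y$ have blue degree at most $4\ell-1$. Since $n-1>8\ell-2$, the sets $X$ and $Y$ are disjoint. Counting the red and blue edges between them gives
$$|X||Y|\le\ell|X|+\ell|Y|<|X||Y|,$$
a contradiction. ∎

## 4. Many colours

The next lemma uses the familiar device of charging the smaller half.

**Lemma 4.** *Let $G$ be a graph on $n$ vertices, let $t$ be a positive integer, and let $q\ge\max(k,n/2^t)$. Then $V(G)$ has a partition in which every part has at most $q$ vertices or induces a $k$-connected graph, and at most $t\ell n$ edges join different parts.*

*Proof.* Start with one part. While some part has more than $q$ vertices and is not $k$-connected, take a split $(A,C,D)$ of it and replace it by $A$ and $C\cup D$. At most $\ell|A|$ edges join the two new parts, so charge $\ell$ to each vertex of $A$. Each time a vertex is charged, the size of its part at least halves. After $t$ charges its part has at most $q$ vertices and is never split again. ∎

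*Proof of the lower bound in Theorem 2.* Put $N=n/(r-1)$ and $t=\lceil\log_2(2r-2)\rceil$. Suppose that an $r$-colouring has $M<N-16t\ell$. Then $N>16t\ell$, so $q=\max(M,N/2)$ satisfies
$$q<N-8t\ell\le n/2. \tag{1}$$
We have $q\ge N/2\ge n/2^t$. Also $q\ge k$, because $M\ge2$ if $k=1$, and $N/2>8t\ell\ge k$ otherwise.

Apply Lemma 4 to each colour. Since $q\ge M$, we get $r$ partitions of $V$ whose parts all have size at most $q$. All but at most $rt\ell n$ edges lie inside a part of the partition for their own colour.

Take parts of the first partition one at a time until their union $S$ has at least $n/4$ vertices. By (1), $|S|\le3n/4$. Write $|S|=\sigma n$ and $\tau=1-\sigma$, so that $\sigma\tau\ge3/16$.

If a part of any of the partitions has $a$ vertices in $S$ and $b$ outside $S$, then
$$ab=(a+b)(\tau^2a+\sigma^2b)-(\tau a-\sigma b)^2\le q(\tau^2a+\sigma^2b).$$
Summing, the parts of one partition contain at most $q(\tau^2\sigma n+\sigma^2\tau n)=q\sigma\tau n$ of the edges between $S$ and $V\setminus S$. The parts of the first partition contain none. Hence
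$$\sigma\tau n^2\le(r-1)q\sigma\tau n+rt\ell n .$$
Dividing by $(r-1)\sigma\tau n$ gives $N\le q+\frac32\cdot\frac{16}3\,t\ell=q+8t\ell$, contradicting (1). ∎

## 5. Three colours

A *red block* is a maximal vertex set on which the red graph is $k$-connected, and similarly for blue and green. By (F2), a vertex outside a block sends at most $\ell$ edges of the block's colour into it. By (F3), distinct blocks of the same colour share at most $\ell$ vertices.

A block *separates* two sets if it contains one and is disjoint from the other. The following is a variant of [5, Lemma 15].

**Lemma 5.** *In a 3-colouring, let $P$ and $Q$ be sets of at least $26k$ vertices each. Suppose that two blocks of different colours both separate $P$ and $Q$. Then some block of the third colour contains all but at most $8\ell$ vertices of each of $P$ and $Q$.*

*Proof.* Say the given blocks are red and blue. Direct each red or blue edge between $P$ and $Q$ towards its end in the given block of that colour. Every outdegree is at most $2\ell$. So at most $8\ell$ vertices of $P$ have indegree greater than $|Q|/4$. Delete them to obtain $P'$, and define $Q'$ symmetrically.

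Any two vertices of $P'$ have at least
$$|Q|-8\ell-2\left(|Q|/4+2\ell\right)=|Q|/2-12\ell\ge k$$
common green neighbours in $Q'$. The same holds with $P'$ and $Q'$ exchanged. After deleting any $\ell$ or fewer vertices, what remains of $P'$ therefore lies in one green component, and every remaining vertex of $Q'$ has a green neighbour there. So the green graph on $P'\cup Q'$ is $k$-connected. ∎

*Proof of the lower bound in Theorem 3.* Let $n\ge350k$ and fix a 3-colouring. We may assume that $M\le n/2$. Theorem 2 gives $M\ge n/2-32\ell\ge n/3$.

**Step 1: two crossing blocks.** Let $R$ be a block of size $M$, say red. At least $2n^2/9$ edges leave $R$, and at most $\ell n$ of them are red. So we may assume that at least $n^2/9-\ell n/2$ of them are blue.

Apply Lemma 4 to the blue graph with $t=2$ and $q=n/4$. Its parts $P$ satisfy
$$\sum_P|P\cap R|\,|P\setminus R|\ \ge\ \frac{n^2}9-\frac{5\ell n}2\ >\ \frac{n^2}{10}=\frac n{10}\sum_P|P| .$$
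So some part has $|P\cap R|\,|P\setminus R|>\frac n{10}|P|$. Both factors then exceed $n/10$. Their product is at most $|P|^2/4$, so $|P|>2n/5>q$. Thus $P$ is $k$-connected in blue and lies in a blue block $B$. Put
$$V_1=R\cap B,\quad V_2=R\setminus B,\quad V_3=B\setminus R,\quad V_4=V\setminus(R\cup B).$$
Since $|B|\le|R|\le n/2$, we have $|V_2|\ge|V_3|$ and $|V_4|\ge|V_1|$. Hence all four sets have more than $n/10\ge35k$ vertices.

**Step 2: six blocks.** Put $H_{12}=R$ and $H_{13}=B$. Both blocks separate $V_1$ and $V_4$, and both separate $V_2$ and $V_3$. Lemma 5 gives green blocks $H_{14}$ and $H_{23}$ for these two pairs. They are distinct because $n-32\ell>M$, so they share at most $\ell$ vertices. Discard at most $9\ell$ vertices from each $V_i$ so that
$$V_1\cup V_4\subseteq H_{14}\setminus H_{23},\qquad V_2\cup V_3\subseteq H_{23}\setminus H_{14}.$$
Each $V_i$ still has at least $26k$ vertices.

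Now $H_{12}$ and $H_{14}$ separate $V_2$ and $V_4$, so Lemma 5 gives a blue block $H_{24}$. Likewise $H_{13}$ and $H_{14}$ separate $V_3$ and $V_4$, which gives a red block $H_{34}$. These differ from $B$ and $R$ because they meet $V_4$. After discarding at most $16\ell$ more vertices from each $V_i$, we have:

* $|V_i|>3\ell$ and $V_i\cup V_j\subseteq H_{ij}$ for all $i\ne j$, where $H_{ji}=H_{ij}$;
* $H_{12},H_{34}$ are distinct red blocks, $H_{13},H_{24}$ are distinct blue blocks, and $H_{14},H_{23}$ are distinct green blocks.

**Step 3: a double count.** For every $v\in V$, including the discarded vertices, let $\Gamma_v$ be the graph on $\{1,2,3,4\}$ in which $ij$ is an edge when $v\in H_{ij}$.

No vertex $i$ is isolated in $\Gamma_v$. Otherwise $v$ would lie outside a red, a blue and a green block that each contain $V_i$, which would force $|V_i|\le3\ell$.

So $\Gamma_v$ has at least three edges unless it is a perfect matching. In that case $v$ lies in one of
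$$H_{12}\cap H_{34},\qquad H_{13}\cap H_{24},\qquad H_{14}\cap H_{23}, \tag{2}$$
and each of these sets has at most $\ell$ vertices. Therefore
$$6M\ \ge\ \sum_{i<j}|H_{ij}|\ =\ \sum_{v\in V}e(\Gamma_v)\ \ge\ 3n-3\ell, \tag{3}$$
that is, $M\ge(n-k+1)/2$.

**Equality.** Suppose that equality holds throughout (3). Then every $H_{ij}$ has size $M$, and each perfect matching occurs as $\Gamma_v$ for exactly $\ell$ vertices $v$. These vertices exhaust the sets (2). Every other $\Gamma_v$ has exactly three edges, no two of them disjoint, and no isolated vertex, so it is a star.

Let $w_i$ count the vertices whose star has centre $i$. Then $w_i+w_j+\ell=M$ for all $i\ne j$, so the $w_i$ are equal. Hence $4$ divides $n-3\ell$, which means $n+k\equiv1\pmod4$. The converse is shown in the next section. ∎

## 6. The upper bounds

**Two colours** (the construction of [1]). We have $n>4\ell$. Partition $V$ into sets $A_1,\dots,A_4$ of size $\ell$ and a remainder $W$. Colour red the edges between $W$ and $A_1\cup A_2$, and those between consecutive sets in the sequence $A_3,A_1,A_2,A_4$. Colour all other edges blue.

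Every red edge leaving $A_3$ ends in $A_1$. So a red $k$-connected subgraph that meets $A_3$ lies in $A_3\cup A_1$. Similarly, one that meets $A_4$ lies in $A_4\cup A_2$. Any other misses $A_3\cup A_4$. In every case at least $2\ell$ vertices are missed.

The same argument applies to blue, since blue edges leaving $A_1$ end in $A_4$ and those leaving $A_2$ end in $A_3$. So $M\le n-2\ell$, which completes Theorem 1.

**More colours** (the construction of [5], based on [3, 4]). Let $p=r-1$ be a prime power. The affine plane of order $p$ has $p^2$ points, $p$ points on each line, and $r$ parallel classes of lines.

Suppose first that $n\ge r\ell$. Choose disjoint sets $C_1,\dots,C_r$ of size $\ell$. Divide the remainder $W$ as equally as possible into $p^2$ groups, one for each point. Colour as follows.

* An edge between two groups gets colour $i$ if the line through their points is in the $i$th parallel class.
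* Edges inside a group are coloured arbitrarily.
* Any other edge gets the least colour $i$ for which it meets $C_i$.

Let $H$ be a $k$-connected subgraph of colour $i$. A vertex of $C_j$ with $j\neq i$ has degree at most $\ell$ in colour $i$, so it is not in $H$. Since $H-C_i$ is connected, it lies in the groups of a single line. Thus
$$|H|\le p\left\lceil\frac{n-r\ell}{p^2}\right\rceil+\ell\le\frac{n-\ell}{r-1}+r .$$
If $k\le n<r\ell$, take $W=\emptyset$ and all $|C_i|\le\ell$. The same colouring then has $M=0$. This completes Theorem 2.

For $r=3$, two of the four groups together have at most $|W|/2+1$ vertices, and exactly $|W|/2$ if $4$ divides $|W|=n-3\ell$. Since $|W|/2+\ell=(n-\ell)/2$, this completes Theorem 3. ∎

## 7. Supplement: two colours for smaller $n$

When $n<8\ell$, the sets $X$ and $Y$ of Section 3 may intersect. A short count, which is a simplified form of the one in [6, Section 3], handles this down to $5\ell$.

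**Proposition 6.** *If $n\ge5k-5$, then $m_2(n,k)=n-2k+2$.*

*Proof.* The upper bound is in Section 6, and by Theorem 1 we may assume $\ell\ge1$. Suppose that $M<n-2\ell$. Up to inequality (4) we use only $n>4\ell$.

Build $X$ in stages, starting from $Z=\emptyset$. While $|Z|\le2\ell$, take a split $(A,C,D)$ of the red graph on $V\setminus Z$ and add $A$ to $Z$. As in Section 3, $Z$ stays red-sparse and $|A|\le\ell$ at every stage. So the final set $X$ satisfies $2\ell<|X|\le3\ell$. For $v\in X$, let $(A_v,C_v,D_v)$ be the split at which $v$ was added. Define $Y$, and $(A'_v,C'_v,D'_v)$ for $v\in Y$, in the same way using blue.

Put $s=|X\cap Y|$, $a=|X|-s$ and $b=|Y|-s$. Exactly $ab+s(n-s)+\binom s2$ edges meet both $X$ and $Y$. Set aside those of the form $vu$ with $v\in X$ and $u\in C_v$, or with $v\in Y$ and $u\in C'_v$. There are at most $\ell(a+b+2s)$ of these.

Consider a remaining edge, and look at the first stage at which one of its ends entered $X$. Either both ends entered together, or the edge is $vu$ with $v\in X$ and $u\in D_v$, in which case it is blue. Similarly, either both ends entered $Y$ together, or the edge can be written $vu$ with $v\in Y$ and $u\in D'_v$, in which case it is red. The edge has only one colour, so it can be written $vu$ with $v\in X\cap Y$ and
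$$u\in T_v:=(A_v\cap A'_v)\cup(A_v\cap D'_v)\cup(D_v\cap A'_v).$$

One of the last two sets in this union is empty, because an edge between them would be both blue and red. So $T_v$ lies in $A_v$ or in $A'_v$, and $|T_v\setminus\{v\}|\le\ell-1$. Hence
$$ab+s(n-s)+\binom s2\le\ell(a+b+2s)+(\ell-1)s,$$
which rearranges to
$$(a-\ell)(b-\ell)+s\left(n-3\ell-\frac{s-1}2\right)\le\ell^2. \tag{4}$$

For $n\ge5\ell$, the second term is at least $2\ell s-s^2/2$. If $s\le\ell$, the first term exceeds $(\ell-s)^2$, so the sum exceeds $\ell^2$. If $\ell<s\le3\ell$, the second term is at least $3\ell^2/2$, while the first is at least $-(a-b)^2/4\ge-\ell^2/4$. Both cases contradict (4). ∎

**Remark.** For $k=3$ and $n=9$ we have $|X|,|Y|\in\{5,6\}$. For $s=0,\dots,6$, the left side of (4) is then at least $9,7,6,6,6,6,7$ respectively, while $\ell^2=4$. Hence $m_2(n,3)=n-4$ for all $n\ge9$. This is [5, Theorem 7], whose proof by case analysis is only sketched there.
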